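\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\begin{document}

\title{On the realization of the mapping class groups of non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the mapping class group of the closed non-orientable surface of
genus $g$ can be realized by diffeomorphisms if and only if $g\leq 3$. For
$g\geq 5$ it cannot be realized even by homeomorphisms. The last statement also
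holds for all but finitely many punctured non-orientable surfaces of genus
$g\geq 2$.
\end{abstract}

\section{Introduction}

Can one choose a homeomorphism in each mapping class of a surface $S$ so that
the chosen maps form a group? Can they be chosen to be diffeomorphisms? These
questions, on the existence of a section of $\Homeo(S)\rightarrow\Mod(S)$, are
known as the generalized Nielsen realization problem (see Thurston's Problem 2.6
in \cite{Ki} and the survey \cite{MT}). They have been answered for closed
orientable surfaces. For the closed non-orientable surface $N_g$ of genus $g$,
the best result that we know of is due to Colin and Xicot\'{e}ncatl
\cite[Theorem 1.5]{CX}: there is no realization by diffeomorphisms if
$g\geq 35$. We shall answer the question on diffeomorphisms in every genus, and
the question on homeomorphisms in every genus but one.

The group $\Mod(N_g)$ is realizable by $C^1$ diffeomorphisms if and only if
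$g\leq 3$, and in these three genera the diffeomorphisms can be taken real
analytic. If $g\geq 5$, then $\Mod(N_g)$ is not realizable by homeomorphisms
(Theorem \ref{main}). We do not decide whether $\Mod(N_4)$ is realizable by
homeomorphisms.

For orientable surfaces, Kerckhoff \cite{Ke} proved that the finite subgroups of
the mapping class group are realizable, and Morita \cite{Mo} proved, by means of
characteristic classes, that in large genus the whole group is not realizable by
diffeomorphisms. The paper \cite{CX} contains the non-orientable versions of both
results. Dynamical proofs of Morita's theorem, valid in class $C^1$, were given
by Franks and Handel \cite{FH} and by Salter and Tshishiku \cite{ST}. The problem
for homeomorphisms was solved by Markovi\'{c} \cite{Ma} in genus at least $6$ and
by Markovi\'{c} and \v{S}ari\'{c} \cite{MS} in genus at least $2$. Later Chen
\cite{C} and Chen and Salter \cite{CS} found short proofs based on automorphisms
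of order $6$. These theorems do not pass to $N_g$ through the orientable double
covering, since the mapping classes that come from $N_g$ form a subgroup of
infinite index when $g\geq3$.

For $g\geq 6$ our proof uses only a pair of commuting involutions, one of which
has a two-sided oval. In any realization, the Dehn twist about the oval must act
as a half turn on a certain closed subset of the oval, and this turns out to be
incompatible with the lantern relation. Such pairs of involutions exist with any
number of punctures. So we also obtain that the mapping class group of $N_g$ with
$n$ punctures is not realizable by homeomorphisms if $g\geq 2$ and
$\lfloor g/2\rfloor+\lfloor n/2\rfloor\geq 3$ (Theorem \ref{large}).

The genera $5$ and $4$ need separate arguments. In genus $5$ we apply the method
of \cite{C} and \cite{CS} to a curve of genus $2$ blown up at a point. In genus
$4$ we follow the strategy of \cite{ST}, which combines the centralizer of an
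involution with Thurston's stability theorem. The relations that we need there
come from the projective plane with four marked points.

\section{Preliminaries}

\subsection{Surfaces and mapping class groups}

The surface $N_g$ is the connected sum of $g$ projective planes, and $N_{g,n}$ is
$N_g$ with $n$ points removed. To \textit{blow up} a point of a smooth surface is
to replace it by the circle of its tangent lines. Topologically this replaces a
disc by a M\"{o}bius band. A diffeomorphism that permutes the blown-up points
lifts to the new surface.

We write $\Mod(S)$ for the group of isotopy classes of all homeomorphisms of $S$;
they are allowed to permute the punctures. A subgroup of $\Mod(S)$ is
\textit{realizable} by homeomorphisms (respectively, by $C^1$ diffeomorphisms) if
there is a homomorphism $\sigma$ from it to the group of homeomorphisms
(respectively, $C^1$ diffeomorphisms) of $S$ such that $\sigma(f)$ belongs to the
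class $f$, for every $f$. If $x\in S$, then $\Mod(S,x)$ is the group of
homeomorphisms fixing $x$, modulo isotopies fixing $x$. We denote the projection
$\Mod(S,x)\rightarrow\Mod(S)$ by $f\mapsto\overline{f}$.

We shall use that a null-homotopic simple closed curve bounds a disc, and that a
compact connected subsurface with no null-homotopic boundary component is
$\pi_1$-injective.

\subsection{Relations between Dehn twists}

The Dehn twist about a two-sided simple closed curve $c$ is denoted by $T_c$. Our
curves will always lie in an oriented subsurface, which fixes the direction of
the twists. The following facts are standard (see \cite[Chapters 3--5]{FM}, and
\cite{E}, \cite{Ko} for non-orientable surfaces). They hold in $\Mod(S,x)$,
provided that in (R1)--(R4) the curves and subsurfaces avoid $x$.

\begin{enumerate}
\item[(R1)] Twists about disjoint curves commute. If $c$ and $d$ meet
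transversally in one point, we have the braid relation $T_cT_dT_c=T_dT_cT_d$.

\item[(R2)] If $c_1,\ldots,c_4$ is a chain of curves, its regular neighborhood
has genus $2$ and one boundary component $e$, and
$(T_{c_1}T_{c_2}T_{c_3}T_{c_4})^{10}=T_e$.

\item[(R3)] (Lantern relation.) A four-holed sphere with boundary components
$b_0,\ldots,b_3$ contains curves $d_1,d_2,d_3$, which separate these components
into two pairs in the three possible ways, such that
$T_{d_1}T_{d_2}T_{d_3}=T_{b_0}T_{b_1}T_{b_2}T_{b_3}$.

\item[(R4)] The twist about the boundary of a M\"{o}bius band is trivial.

\item[(R5)] If $e$ and $e'$ bound an annulus with $x$ in its interior, then
$T_eT_{e'}^{-1}$ is trivial in $\Mod(S)$, and it acts on $\pi_1(S,x)$ as
conjugation by a generator of the fundamental group of the annulus.
\end{enumerate}

\subsection{Periodic homeomorphisms and Thurston stability}

The theorem of Brouwer, Ker\'{e}kj\'{a}rt\'{o} and Eilenberg (see \cite{CK})
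states that a homeomorphism of finite order of the plane is topologically
conjugate to an orthogonal map. Hence, if it is not the identity, either it
preserves the orientation and has exactly one fixed point, or it is an
orientation reversing involution whose fixed point set is a properly embedded
line.

Thurston's stability theorem \cite{T} states the following. Let $K$ be a finitely
generated group of $C^1$ diffeomorphisms of a connected manifold, all of which
fix a point $o$ and have derivative $I$ at $o$. If $\mathrm{Hom}(K,\R)=0$, then
$K$ is trivial.

\subsection{The action on the universal covering}

Let $S$ be a closed or finitely punctured surface with $\chi(S)<0$. We write
$S=\D/\pi$, where $\pi$ is a discrete torsion free group of isometries of the
hyperbolic plane $\D$. If $S$ has punctures we choose a metric of infinite area
for which $\pi$ has no parabolic elements. Fix a point $\widetilde{x}$ over $x$,
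so that $\pi=\pi_1(S,x)$. Each $f\in\Mod(S,x)$ induces an automorphism $f_{\ast}$
of $\pi$.

\begin{lemma}\label{lift}
Let $\sigma$ be a realization of a subgroup of $\Mod(S)$, and let $G$ be the
preimage of this subgroup in $\Mod(S,x)$. There is a homomorphism
$G\rightarrow\Homeo(\D)$, $f\mapsto\widehat{f}$, such that $\widehat{f}$ is a
lift of $\sigma(\overline{f})$ and
\begin{equation}\label{conj}
\widehat{f}\gamma\widehat{f}^{-1}=f_{\ast}(\gamma)\quad\text{for all }\gamma\in\pi.
\end{equation}
Moreover:
\begin{enumerate}
\item $\widehat{f}$ preserves the orientation if and only if $f$ preserves the
local orientation at $x$.

\item If $\overline{f}=1$ and $f_{\ast}$ is conjugation by $\gamma$, then
$\widehat{f}=\gamma$.

\item If $f$ is represented by a diffeomorphism of finite order $m$, then
$\widehat{f}$ has order $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_0$ represent $f$. The lift $\widetilde{f}_0$ that fixes $\widetilde{x}$
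induces $f_{\ast}$ by conjugation. Take an isotopy from $f_0$ to
$\sigma(\overline{f})$, lift it starting at $\widetilde{f}_0$, and let
$\widehat{f}$ be its end. The action on $\pi$ and the effect on the orientation
are constant along the isotopy, which gives (\ref{conj}) and statement 1. Since
$\pi$ has trivial center, only one lift of $\sigma(\overline{f})$ satisfies
(\ref{conj}). It follows that $f\mapsto\widehat{f}$ is a well defined
homomorphism and that statement 2 holds.

If $f_0$ is a diffeomorphism of order $m$, it is an isometry of some complete
hyperbolic metric. For $0<j<m$ the map $\widetilde{f}_0^{\,j}$ is a non-trivial
isometry, so it does not centralize the non-elementary group $\pi$. Hence
$f_{\ast}$ has order $m$, and so does $\widehat{f}$.
\end{proof}

\section{Surfaces with two commuting involutions}

We begin with a statement about the plane. It is a variant of the Milnor--Wood
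inequality \cite{W}. The map $T$ plays the role of a half turn of a circle, but
it is not assumed to preserve that circle.

\begin{lemma}\label{plane}
There are no homeomorphisms $r,\rho,t,T,h_1,h_2,h_3$ of the plane with the
following properties:
\begin{enumerate}
\item $r$ and $\rho$ are commuting maps of order $2$, $r$ reverses the
orientation and $\rho$ preserves it;

\item $t$ has no fixed point and commutes with $r$ and $T$;

\item $U=T^2t^{-1}$ commutes with $\rho$, and $TrT^{-1}=Ur$;

\item each $h_i$ commutes with $r$, $t$ and $T$, and $h_1h_2h_3=t$;

\item each $h_i$ has a fixed point on the line $\ell=\Fix(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that they exist. The map $t$ preserves $\ell$ and has no fixed point, so
we may identify $\ell$ with $\R$ in such a way that $t(z)=z+1$. Each $h_i$
preserves $\ell$ and commutes with $t$, hence it is increasing on $\ell$. The set
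$F_i$ of its fixed points on $\ell$ is closed, non-empty and invariant under $t$.
In particular
\begin{equation}\label{small}
|h_i(z)-z|<1\quad\text{for all }z\in\ell.
\end{equation}

Consider the closed set
\[
Y=\ell\cap\Fix(U).
\]
It is not empty, because $r$ and $U$ commute with $\rho$ and so they fix the only
fixed point of $\rho$. The maps $t^{\pm1}$ and $h_i^{\pm1}$ commute with $r$ and
$U$, so they preserve $Y$. We claim that $T(Y)\subset Y$. If $y\in Y$, then
$T(y)$ is fixed by $U$, since $U$ commutes with $T$. It is also fixed by
$TrT^{-1}=Ur$. Thus it is fixed by $r$, and the claim follows. Note that $T^2=t$
on $Y$.

Take $p\in F_3$ and put $q=h_2(p)$. Then $h_1(q)=p+1$, and (\ref{small}) gives
$p<q<p+1$. As $h_1$ and $h_2$ are increasing, we have $h_2(z)>z$ on $[p,q]$ and
$h_1(z)>z$ on the interval $J=[q,p+1]$. Therefore
\[
F_2\subset J+\Z,\qquad F_1\cap J=\emptyset.
\]

The set $F_2\cap Y$ is not empty: if $z\in F_2$, then $h_2$ preserves the
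non-empty closed set $Y\cap[z,\infty)$ and fixes its least element. After a
translation we obtain a point $u\in F_2\cap Y\cap J$. Since $T$ commutes with
$h_2$, the point $T(u)$ also belongs to $F_2\cap Y$. Hence $T(u)=t^k(v)$ for some
$k\in\Z$ and $v\in J$.

The points $u$ and $v$ lie in the same component of $\ell\smallsetminus F_1$.
This component is a bounded interval on which $h_1(z)>z$, so both sequences
$h_1^m(u)$ and $h_1^m(v)$ converge to its right end $y$ as $m\rightarrow\infty$.
We have $y\in Y$, because $u\in Y$. By continuity
\[
T(y)=\lim h_1^mT(u)=\lim t^kh_1^m(v)=t^k(y).
\]
Then $t(y)=T^2(y)=t^{2k}(y)$, and $2k=1$, a contradiction.
\end{proof}

The next lemma will provide the fixed points required in property 5.

\begin{lemma}\label{cross}
Let $r$ be an orientation reversing involution of $\D$ that commutes with a
hyperbolic element $t\in\pi$. Let $k$ be a homeomorphism of $\D$ such that
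$t'=ktk^{-1}$ is a hyperbolic element of $\pi$ whose axis crosses the axis of
$t$. Then every homeomorphism $h$ that commutes with $r$, $t$ and $k$ has a fixed
point on $\ell=\Fix(r)$.
\end{lemma}

\begin{proof}
The quotient $\ell/\langle t\rangle$ is compact. So $\ell$ is at bounded distance
from the axis of $t$, and its two ends converge to the two ends of this axis. The
same holds for $k(\ell)$ and $t'$. The four ends are distinct and the two pairs
are linked, therefore $\ell\cap k(\ell)$ is compact and non-empty. The map $h$
preserves $\ell$ and $k(\ell)$, and it is increasing on $\ell$ because it
commutes with $t$. Hence it fixes the first point of $\ell\cap k(\ell)$.
\end{proof}

Let $\xi_1,\xi_2,\xi_3$ be the coordinates of $\R^3$. On the unit sphere consider
the commuting involutions
\[
r=\diag(1,1,-1),\qquad\rho=\diag(1,-1,-1).
\]
Choose three disjoint closed round discs in the open hemisphere $\xi_3>0$, with
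centers on the circle $\xi_2=0$. Let $\Sigma$ be the six-holed sphere obtained by
removing the interiors of these discs and of their images under $r$. It is
invariant under $r$ and $\rho$.

\begin{proposition}\label{criterion}
Let $S$ be a closed or finitely punctured surface containing $\Sigma$. Assume
that no boundary component of $\Sigma$ is null-homotopic in $S$, and that $r$ and
$\rho$ extend to commuting smooth involutions of $S$. Then the subgroup of
$\Mod(S)$ generated by $r$, $\rho$ and the Dehn twists about the curves of
$\Sigma$ is not realizable by homeomorphisms.
\end{proposition}

\begin{proof}
Since $\Sigma$ is $\pi_1$-injective, $\chi(S)<0$. Assume that there is a
realization. Take $x=(1,0,0)$, which is fixed by $r$ and $\rho$, and let
$G\leq\Mod(S,x)$ act on $\D$ as in Lemma \ref{lift}. We shall find elements of
$G$ whose actions have the five properties of Lemma \ref{plane}. Property 1 holds
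for $\widehat{r}$ and $\widehat{\rho}$ by Lemma \ref{lift}.

\textbf{Properties 2 and 3.} Let $c$ be the equator $\xi_3=0$, let $c_+$ be a
parallel just above it, and let $c_-=r(c_+)=\rho(c_+)$. Put
\[
T=T_{c_+},\qquad t=T_{c_+}T_{c_-}^{-1},\qquad U=T^2t^{-1}=T_{c_+}T_{c_-}.
\]
By (R5) and Lemma \ref{lift}, $\widehat{t}$ is the element of $\pi$ given by the
loop $c$, with one of its orientations. Thus it is hyperbolic and has no fixed
point. Since $r$ reverses the orientation of $\Sigma$ and $\rho$ preserves it,
\[
rT_{c_\pm}r=T_{c_\mp}^{-1},\qquad\rho T_{c_\pm}\rho=T_{c_\mp}.
\]
It follows that $t$ commutes with $r$ and $T$, that $U$ commutes with $\rho$, and
that $TrT^{-1}=Ur$.

\textbf{Property 4.} The part of $\Sigma$ above $c_+$ is a four-holed sphere $W$,
with boundary components $c_+,b_1,b_2,b_3$. Let $d_1,d_2,d_3$ be the curves given
by (R3). We number the $b_i$ so that $d_i$ separates $c_+\cup b_i$ from the other
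two components. If $f$ is a product of twists about curves of $W$, put
$f^{\sharp}=f\cdot rfr$. As $W$ and $r(W)$ are disjoint, $f\mapsto f^{\sharp}$ is
a homomorphism and $f^{\sharp}$ commutes with $r$. It also commutes with
$T_{c_+}$ and $T_{c_-}$. Define
\[
h_1=T_{d_1}^{\sharp},\qquad h_2=T_{d_2}^{\sharp},\qquad
h_3=(T_{d_3}T_{b_1}^{-1}T_{b_2}^{-1}T_{b_3}^{-1})^{\sharp}.
\]
The lantern relation gives $h_1h_2h_3=T_{c_+}^{\sharp}=t$.

\textbf{Property 5.} Fix $i$, and let $V\subset\Sigma$ be the four-holed sphere
bounded by $b_i,d_i,r(b_i),r(d_i)$. The curve $c$ divides $V$ into two pairs of
pants. Let $k$ be the twist about a curve of $V$ that meets $c$ essentially. Then
$k(c)$ also meets $c$ essentially. After an isotopy supported in the interior of
$V$, we may assume that $c$ and $k(c)$ are transverse and form no bigon in $V$.
Composing $k$, on both sides, with maps that slide $c$ along itself, we may also
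assume that $k(x)=x$. Now $k$ defines an element of $G$. It commutes with $h_i$,
because $h_i$ is a product of twists about curves that miss the interior of $V$.

Since $V$ is $\pi_1$-injective, the component of its preimage in $\D$ that
contains $\widetilde{x}$ is the universal covering of $V$. By
\cite[Lemma 1.8]{FM}, lifts of two transverse simple closed curves without bigons
meet at most once. So the lifts of $c$ and $k(c)$ through $\widetilde{x}$ cross
at $\widetilde{x}$ and have no other common point. These two lines are invariant
under $\widehat{t}$ and
$k_{\ast}(\widehat{t}\,)=\widehat{k}\,\widehat{t}\,\widehat{k}^{-1}$
respectively, and they have the same ends as the axes of these elements. They
have no common end. Indeed, otherwise the two elements of the discrete group
$\pi$ would have a common non-trivial power, and the lines would meet infinitely
many times. Hence their ends are linked and the two axes cross. By Lemma
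\ref{cross}, $\widehat{h}_i$ has a fixed point on $\Fix(\widehat{r})$.

This contradicts Lemma \ref{plane}.
\end{proof}

\begin{theorem}\label{large}
If $g\geq2$ and $\lfloor g/2\rfloor+\lfloor n/2\rfloor\geq3$, then
$\Mod(N_{g,n})$ is not realizable by homeomorphisms. In particular this holds for
$\Mod(N_g)$ with $g\geq6$.
\end{theorem}

\begin{proof}
Let $A$ and $A'$ be two copies of the annulus $|\xi_3|\leq 9/10$ of the unit
sphere. Let $r$ and $\rho$ act on $A$ as above, and on $A'$ with their roles
interchanged:
\[
r|_{A'}=\diag(1,-1,-1),\qquad\rho|_{A'}=\diag(1,1,-1).
\]
Glue the upper boundary circles by the identity and the lower ones by
$\diag(1,-1,1)$. The identifications are compatible with $r$ and $\rho$. Using
invariant collars, we obtain a smooth Klein bottle with two commuting
involutions. The points $(\pm1,0,0)\in A'$ are fixed by both involutions. An
interior point of $A$ or $A'$ with $\xi_2=0$ and $\xi_3\neq0$ has an orbit of two
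points.

Write $g-2=2a+\varepsilon$ and $n=2b+\delta$, with
$\varepsilon,\delta\in\{0,1\}$. The hypothesis says that $a+b\geq2$. Choose $a+b$
of the above orbits of two points, two of them in $A$ and the others in $A'$.
Blow up the points of $a$ of these orbits and remove the points of the remaining
$b$. If $\varepsilon=1$ blow up $(1,0,0)\in A'$, and if $\delta=1$ remove
$(-1,0,0)\in A'$. The result is $N_{g,n}$, and $r$ and $\rho$ act smoothly on it.

Let $\Sigma$ be the complement in $A$ of small discs of equal radius around the
four chosen points. Two of its boundary components are non-separating in
$N_{g,n}$. Each of the other four has a M\"{o}bius band or a punctured disc on
one side, and a non-separating curve on the other side. So none of them bounds a
disc, and Proposition \ref{criterion} applies.
\end{proof}

\begin{remark}
Proposition \ref{criterion} also applies to closed orientable surfaces of genus
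at least $3$: join the discs of the upper hemisphere to their mirror images by
tubes, using several tubes in one of the discs if necessary. But then $r$
reverses the orientation, and the conclusion for the whole mapping class group is
weaker than the theorems of \cite{MS} and \cite{CS}.
\end{remark}

\section{The surface of genus $5$}

The idea of this section is due to Chen \cite{C} and Chen and Salter \cite{CS}.
If $\alpha$ is a rotation of order $6$ of the plane, then the centralizers of
$\alpha^2$ and $\alpha^3$ fix the same point, and together they may generate a
large group. The next lemma is a generation statement of the kind proved in those
papers. We include a proof of the form that we need.

\begin{lemma}\label{six}
Let $s_i$, $i\in\Z/6$, be elements of a group such that
$s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$, and $s_is_j=s_js_i$ if $j\neq i\pm1$. Let $H$
be a subgroup that contains all the products $s_is_{i+3}$ and
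$s_is_{i+2}s_{i+4}$. Then $H$ contains all the $s_i$.
\end{lemma}

\begin{proof}
The subgroup $H$ contains the elements
\begin{align*}
f_1&=(s_0s_3)^{-1}(s_0s_2s_4)=s_3^{-1}s_4s_2,\\
f_2&=f_1(s_2s_5)^{-1}=s_3^{-1}s_4s_5^{-1},\\
f_3&=(s_1s_3s_5)(s_1s_4)^{-1}=s_5s_3s_4^{-1},
\end{align*}
and hence the commutator $f_2f_3=s_3^{-1}s_4s_3s_4^{-1}$. Let
$K=\langle s_3,s_4\rangle$. Since $s_0$ and $s_1$ centralize $K$, the elements
$s_0s_3$ and $s_1s_4$ of $H$ act on $K$ by conjugation as $s_3$ and $s_4$ do. So
$H\cap K$ is normal in $K$, and $K/(H\cap K)$ is abelian. By the braid relation
$s_3$ and $s_4$ have the same image in this quotient, that is,
$s_3^{-1}s_4\in H$. From $f_1\in H$ we obtain $s_2\in H$. The hypotheses are
invariant under a shift of the indices, so every $s_i$ belongs to $H$.
\end{proof}

\begin{theorem}\label{five}
The group $\Mod(N_5)$ is not realizable by homeomorphisms.
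\end{theorem}

\begin{proof}
Let $X$ be the compact Riemann surface of genus $2$ with equation $w^2=1-z^6$.
Put $\zeta=\exp(2\pi\sqrt{-1}/6)$. The automorphism $\alpha(z,w)=(\zeta z,w)$ has
order $6$ and fixes the points $x=(0,1)$ and $x'=(0,-1)$. Let $S$ be the blow-up
of $X$ at $x'$. Then $S=N_5$, and $\alpha$ acts on $S$.

For $i\in\Z/6$, let $c_i$ be the preimage under $z$ of the short arc of the unit
circle from $\zeta^i$ to $\zeta^{i+1}$. It is a simple closed curve that avoids
$x$ and $x'$. Two consecutive curves meet transversally in one point, and the
other pairs are disjoint. So the twists $s_i=T_{c_i}\in\Mod(S,x)$ satisfy the
relations of Lemma \ref{six}. Moreover $\alpha s_i\alpha^{-1}=s_{i+1}$.

Assume that $\Mod(S)$ is realizable, and let $\Mod(S,x)$ act on $\D$ as in Lemma
\ref{lift}. The map $\widehat{\alpha}$ has order $6$ and preserves the
orientation. Its fixed point $o$ is also the only fixed point of
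$\widehat{\alpha}^2$ and of $\widehat{\alpha}^3$. Therefore the stabilizer $H$ of
$o$ contains the centralizers of $\alpha^2$ and $\alpha^3$. Now
$s_is_{i+2}s_{i+4}$ commutes with $\alpha^2$ and $s_is_{i+3}$ commutes with
$\alpha^3$. By Lemma \ref{six} and (R2), $H$ contains
\[
(s_1s_2s_3s_4)^{10}=T_e,
\]
where $e$ is the boundary of a small regular neighborhood of
$c_1\cup c_2\cup c_3\cup c_4$.

This neighborhood has genus $2$, so its complement in $X$ is a disc, which
contains $x$ and $x'$. Let $e'$ be a small circle around $x'$. In $S$ the curve
$e'$ bounds a M\"{o}bius band that does not contain $x$, hence $T_{e'}=1$ by
(R4). The curves $e$ and $e'$ bound an annulus that contains $x$, and they are
not null-homotopic in $S$. By (R5) and Lemma \ref{lift}, $T_e=T_eT_{e'}^{-1}$
acts on $\D$ as a non-trivial element of $\pi$. Such an element cannot fix $o$, a
contradiction.
\end{proof}

\section{The surface of genus $4$}

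We shall describe $N_4$ as a double covering of the projective plane $P$. Fix a
set $E=\{p_1,p_2,p_3,q\}$ of four points of $P$. There are exactly two
homomorphisms $H_1(P\smallsetminus E;\Z/2)\rightarrow\Z/2$ with value $1$ on the
four small loops around the points of $E$, and they differ on every one-sided
loop. Let $\theta$ be one of them.

Let $M$ be the group of isotopy classes, relative to $E$, of the homeomorphisms
of $P$ that preserve $E$ and fix $q$. Let $M_0$ be the stabilizer of $\theta$ in
$M$. Pushing a point of $E$ along a loop $\gamma$ adds to each homology class the
small loop around that point, multiplied by the intersection number of the class
with $\gamma$. So this push belongs to $M_0$ if and only if $\gamma$ is
two-sided. In particular $M_0$ has index $2$ in $M$. On the other hand, a
homeomorphism that preserves $E$ and is supported in a disc fixes some one-sided
loop, so it preserves $\theta$.

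Join $p_1,p_2,p_3,q$, in this order, by an arc inside an oriented disc
$\Delta\subset P$. Let $a_1$ and $a_2$ be the half twists about the subarcs
$p_1p_2$ and $p_2p_3$, and let $e$ be the square of the half twist about $p_3q$.
Put $\beta=a_1a_2e$ and $a_3=\beta a_2\beta^{-1}$. All these elements belong to
$M_0$ and preserve the local orientation at $q$.

\begin{lemma}\label{relations}
Any two of $a_1,a_2,a_3$ satisfy the braid relation, and
\begin{equation}\label{cube}
e^3=(a_3a_1a_2)^{-2}.
\end{equation}
There is an element $s\in M_0$, preserving the local orientation at $q$, such
that
\begin{equation}\label{slide}
s^2=e,\qquad sa_1s^{-1}=a_1^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
In the braid group on four strings, $(\sigma_1\sigma_2\sigma_3^2)^3$ is the full
twist. Since $\partial\Delta$ bounds a M\"{o}bius band that misses $E$, we have
$\beta^3=1$. As $e$ commutes with $a_1$,
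\[
\beta a_1=a_1a_2a_1e=a_2a_1a_2e=a_2\beta.
\]
Thus conjugation by $\beta$ permutes $a_1,a_2,a_3$ cyclically, and this gives the
three braid relations. From $e=(a_1a_2)^{-1}\beta$ we obtain
$e^3=(a_1a_2)^{-1}(a_2a_3)^{-1}(a_3a_1)^{-1}$, which is (\ref{cube}).

The involution $\nu=\diag(1,1,-1)$ of $P$ fixes a line and an isolated point. Up
to a homeomorphism of $P$, we may assume that the arc $p_1p_2$ lies on this line
and that $p_3q$ is a short segment centered at the isolated point. The map $\nu$
preserves $E$ and a projective line that misses $E$, so it preserves $\theta$.
Take two small concentric discs around the segment $p_3q$. Let $s$ be the
identity on the smaller disc, let it be $\nu$ outside the larger one, and let it
rotate the intermediate circles by angles that go from zero to a half turn. For
one of the two directions of rotation we have $s^2=e$. The map $s$ preserves the
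arc $p_1p_2$ and reverses the orientation near it, so $sa_1s^{-1}=a_1^{-1}$.
Finally $s\nu$ is supported in a disc, hence $s$ preserves $\theta$.
\end{proof}

Put $u=s^3$ and
\[
L=\langle a_1,a_2,a_3,u\rangle\leq M_0.
\]
By Lemma \ref{relations},
\begin{equation}\label{u}
ua_1u^{-1}=a_1^{-1},\qquad u^2=(a_3a_1a_2)^{-2}.
\end{equation}

\begin{lemma}\label{nohom}
If $L_0$ is a subgroup of index at most $2$ in $L$, then
$\mathrm{Hom}(L_0,\R)=0$.
\end{lemma}

\begin{proof}
By Shapiro's lemma, $H^1(L_0,\R)$ is a sum of groups $H^1(L,\R_\chi)$, where
$\chi:L\rightarrow\{\pm1\}$ is a character. A non-zero class in such a group
defines an isometric action of $L$ on $\R$ without a global fixed point. So it
suffices to show that every isometric action has one. By the braid relations the
$a_i$ are conjugate in $L$, and there are two cases.

\textbf{Case 1.} The $a_i$ act as reflections. The product of two of them is a
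translation whose cube is trivial, so the three reflections coincide. By
(\ref{u}), $u$ commutes with this reflection, and then it fixes its center.

\textbf{Case 2.} The $a_i$ act as translations. By the braid relations they
translate by the same number $\lambda$. If $u$ is a translation, the first
relation in (\ref{u}) gives $\lambda=0$, and the second one shows that $u$ acts
trivially. If $u$ is a reflection, the second relation gives $\lambda=0$, and $L$
fixes the center of $u$.
\end{proof}

\begin{proposition}\label{rep}
Let $R:M_0\rightarrow GL(2,\R)/\{\pm I\}$ be a homomorphism such that $R(a_1)$
and $R(s)$ have positive determinant. Then $R(L)$ has order at most $2$.
\end{proposition}

\begin{proof}
By (\ref{slide}) we have $\det R(a_1)=1$. Then Lemma \ref{relations} shows that
the $R(a_i)$, $R(e)$ and $R(s)$ all belong to $PSL(2,\R)$. Recall that the finite
subgroups of $PSL(2,\R)$ are cyclic, and those of $PGL(2,\R)$ are cyclic or
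dihedral.

We first prove that $R(a_1)^2=1$. Assume the contrary. Parabolic elements, and
elliptic elements of order different from $2$, are not conjugate to their
inverses in $PSL(2,\R)$. So $R(a_1)$ is hyperbolic, and $R(s)$ interchanges the
ends of its axis. Hence $R(s)$ is a half turn, and $R(e)=R(s)^2=1$.

Let $M'$ be the mapping class group of $P$ with the marked set
$\{p_1,p_2,p_3\}$. By Birman's exact sequence (see \cite{Ko}), the map
$M\rightarrow M'$ that forgets $q$ is onto, and its kernel consists of the pushes
of $q$ along the loops of $P\smallsetminus\{p_1,p_2,p_3\}$. This kernel is not
contained in $M_0$. So $M_0\rightarrow M'$ is also onto, and its kernel consists
of the pushes along two-sided loops. The two-sided loops are those that are
null-homotopic in $P$, that is, the products of conjugates of simple loops around
the points $p_i$. The push of $q$ along a simple loop around $p_i$ is a twist
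about the boundary of a disc that meets $E$ in $\{q,p_i\}$. Hence the kernel of
$M_0\rightarrow M'$ is generated by conjugates of $e$ under $M$. These are also
conjugates of $e$ under $M_0$, because $e$ commutes with an element of
$M\smallsetminus M_0$, namely the push of $p_1$ along a one-sided loop that
misses the arc $p_3q$. Since $R(e)=1$, we conclude that $R$ factors through $M'$.

Now choose projective coordinates in which $p_1,p_2,p_3$ are the three coordinate
points and the arc $p_1p_2$ is a straight segment. The changes of sign and the
cyclic permutations of the coordinates generate a tetrahedral group, which
preserves $\{p_1,p_2,p_3\}$ and so maps to $M'$. Its image in $PGL(2,\R)$ is
cyclic or dihedral, therefore the changes of sign have trivial image. But
$\diag(1,1,-1)$ conjugates $a_1$ to $a_1^{-1}$ in $M'$. Thus $R(a_1)^2=1$,
against our assumption.

So the elements $R(a_i)$ have order at most $2$. By the braid relation, any two
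of them generate a finite subgroup of $PSL(2,\R)$. Hence they commute, and the
braid relation shows that they are equal. By (\ref{u}), $R(u)$ commutes with them
and $R(u)^2=1$. Then $R(L)$ is a finite subgroup of $PSL(2,\R)$ of exponent at
most $2$, and it has order at most $2$.
\end{proof}

\begin{theorem}\label{four}
The group $\Mod(N_4)$ is not realizable by $C^1$ diffeomorphisms.
\end{theorem}

\begin{proof}
Let $S\rightarrow P$ be the double covering branched over $E$ with monodromy
$\theta$. It has $\chi(S)=-2$. Moving a one-sided loop across a point of $E$
changes its value under $\theta$, so some one-sided loop lifts to a closed loop.
Hence $S=N_4$. Let $\tau$ be the covering involution, let $x$ be the point over
$q$, and let $C$ be the centralizer of $\tau$ in $\Mod(S,x)$. A homeomorphism
that represents an element of $M_0$ has two lifts to $S$. Both fix $x$ and
commute with $\tau$, and isotopies lift as well. This defines a homomorphism
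$M_0\rightarrow C/\langle\tau\rangle$.

Assume that $\Mod(S)$ is realizable by $C^1$ diffeomorphisms. Then the action of
$\Mod(S,x)$ on $\D$ given by Lemma \ref{lift} is of class $C^1$. The involution
$\widehat{\tau}$ preserves the orientation, so it has a unique fixed point $o$,
and $C$ fixes $o$. The derivative of $\widehat{\tau}$ at $o$ is $\pm I$, and by
Thurston's theorem it is $-I$. Taking derivatives at $o$ we obtain a homomorphism
\[
R:M_0\rightarrow C/\langle\tau\rangle\rightarrow GL(2,\R)/\{\pm I\}.
\]
The lifts of $a_1$ and $s$ preserve the local orientation at $x$, so $R(a_1)$ and
$R(s)$ have positive determinant. By Proposition \ref{rep}, $L_0=L\cap\ker R$ has
index at most $2$ in $L$. In particular it is finitely generated.

Each element of $L_0$ has exactly one lift to $C$ whose derivative at $o$ is $I$.
These lifts form a group $K$, which is a quotient of $L_0$. By Lemma \ref{nohom}
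and Thurston's theorem, $K$ acts trivially on $\D$. By (\ref{conj}) it also acts
trivially on $\pi$.

The arcs $p_1p_2$ and $p_2p_3$ lift to two-sided simple closed curves $c$ and
$c'$ that meet transversally in one point, and $T_c$ is a lift of $a_1$. Since
$a_1^2\in L_0$, the group $K$ contains $T_c^2$ or $\tau T_c^2$, and so it
contains $T_c^4$. A regular neighborhood of $c\cup c'$ is a $\pi_1$-injective
one-holed torus, and $T_c^4$ acts non-trivially on its fundamental group (with
base point on the boundary, joined to $x$ outside the torus). This is a
contradiction.
\end{proof}

\section{The realization problem for closed non-orientable surfaces}

\begin{theorem}\label{main}
The group $\Mod(N_g)$ is realizable by $C^1$ diffeomorphisms if and only if
$g\leq3$, and in this case it is realizable by real analytic diffeomorphisms. If
$g\geq5$, it is not realizable by homeomorphisms.
\end{theorem}

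\begin{proof}
The negative statements are Theorems \ref{large}, \ref{five} and \ref{four}. The
positive ones follow from the classical descriptions of the three groups.

The group $\Mod(N_1)$ is trivial.

The group $\Mod(N_2)$ has order $4$ \cite{L}. Write $N_2$ as the quotient of
$\R^2$ by the maps $(\xi_1,\xi_2)\mapsto(\xi_1+1,-\xi_2)$ and
$(\xi_1,\xi_2)\mapsto(\xi_1,\xi_2+1)$. The maps
$(\xi_1,\xi_2)\mapsto(-\xi_1,\xi_2)$ and
$(\xi_1,\xi_2)\mapsto(\xi_1,\xi_2+\frac12)$ induce two commuting involutions of
$N_2$. The group of order $4$ that they generate acts faithfully on
$H_1(N_2;\Z)=\Z\oplus\Z/2$, so it realizes $\Mod(N_2)$.

Finally, the action on $H_1(N_3;\Z)$ modulo torsion gives an isomorphism
$\Mod(N_3)\cong GL(2,\Z)$ \cite{BC}. The surface $N_3$ is the blow-up of
$\R^2/\Z^2$ at the origin, and the lift of the linear action of $GL(2,\Z)$ is a
realization.
\end{proof}

\begin{remark}
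The proof of Theorem \ref{four} uses derivatives in an essential way, and we do
not know whether $\Mod(N_4)$ is realizable by homeomorphisms. Among the punctured
non-orientable surfaces, Theorem \ref{large} leaves out those of genus $1$ and
eight others: $N_{2,n}$ and $N_{3,n}$ with $1\leq n\leq3$, $N_{4,1}$ and
$N_{5,1}$.
\end{remark}

\end{document}
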